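# A short proof of the Landau bound for the magnetic $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Sannipoli proved that, for $p>2$, the bottom of the spectrum of the planar $p$-Laplacian with constant magnetic field $B$ is at least $(2|B|/p)^{p/2}$. We prove this by substituting $|u|^{p/2-1}u$ into the classical identity for $p=2$ and using the multiplicativity of the determinant. The proof needs no phase function and no regularisation at the zeros of $u$, and it also covers variable fields. As complements, we show that the constant is not optimal for any $p>2$, and we give an explicit bound for every $p\ge1$.

## 1. Known results and what is new

Let $A:\mathbb R^2\to\mathbb R^2$ be smooth, and put
$$B=\partial_1A_2-\partial_2A_1,\qquad D_j=\partial_j+iA_j,\qquad |Du|^2=|D_1u|^2+|D_2u|^2 .$$
For $1\le p<\infty$ define
$$\lambda_p(A)=\inf_{0\ne u\in C_c^\infty(\mathbb R^2;\mathbb C)}\frac{\int|Du|^p}{\int|u|^p}.$$
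Integrals are over $\mathbb R^2$ unless stated otherwise. The infimum is the same over the magnetic Sobolev space $W^{1,p}_{0,A}(\mathbb R^2)$, which is by definition the closure of $C_c^\infty$ in the norm $(\|u\|_p^p+\|Du\|_p^p)^{1/p}$. For constant $B$, therefore, $\lambda_p(A)$ is the quantity $\lambda_p^B(\mathbb R^2)$ of [KS].

**Known results.** For constant $B$, the value $\lambda_2(A)=|B|$ is the lowest Landau level. The lower bound follows from the commutation relation $[D_1,D_2]=iB$; see [AHS, FH]. The main theorem of Krejčiřík and Sannipoli [KS, Theorem 1.1] is the nonlinear extension
$$\lambda_p(A)\ge\Big(\frac2p\Big)^{p/2}|B|^{p/2}\qquad(p>2,\ B\text{ constant}).\tag{1}$$
Their proof uses a regularised polar decomposition and a limiting procedure. It is the only earlier proof that I know. They also prove an upper bound equal to $\Gamma(1+p/2)$ times the right side of (1).

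**What is new.** The main contribution is a short, self-contained proof of the following theorem, which contains (1).

Identify $\mathbb C$ with $\mathbb R^2$, and regard $Du$ as the real $2\times2$ matrix with columns $D_1u$ and $D_2u$. Then
$$\det Du=\operatorname{Im}\big(\overline{D_1u}\,D_2u\big),\qquad |\det Du|\le|D_1u|\,|D_2u|\le\tfrac12|Du|^2.\tag{2}$$

**Theorem 1.** *Let $p>2$ and let $A$ be smooth. The field $B$ need not be constant. For every $u\in C_c^\infty(\mathbb R^2;\mathbb C)$,*
$$\int B|u|^p=-p\int|u|^{p-2}\det Du.\tag{3}$$
*Consequently,*
$$\lambda_p(A)\ge\Big(\frac2p\,\inf_{\mathbb R^2}|B|\Big)^{p/2}.$$

The whole proof is in Section 2. Section 4 adds two complements, which that proof does not use.

**Proposition 2.** *If $B\neq0$ is constant and $p>2$, then inequality (1) is strict.*

**Proposition 3.** *If $B$ is constant and $1\le p<\infty$, then $\lambda_p(A)\ge\pi^{-p}|B|^{p/2}$.*

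These statements address three open problems in [KS, Section 5]. Proposition 2 answers the question of equality in Problem 1. Proposition 3 gives the bound for $p<2$ requested in Problem 2. Theorem 1 gives an extension to non-constant fields, as asked in Problem 3. I do not determine the exact value of $\lambda_p(A)$ for $p\ne2$, or whether it is attained.

## 2. Proof of Theorem 1

**Step 1: the linear identity.** For $v\in C_c^\infty$ we have $iBv=D_1D_2v-D_2D_1v$. Multiply by $\bar v$ and integrate by parts:
$$i\int B|v|^2=-\int\big(\overline{D_1v}\,D_2v-\overline{D_2v}\,D_1v\big).$$
That is,
$$\int B|v|^2=-2\int\det Dv.\tag{4}$$
Only first derivatives appear in (4), so by density it holds for all $v\in C^1_c$.

**Step 2: the chain rule.** Let $q=p/2>1$ and $F(z)=|z|^{q-1}z$, viewed as a map of $\mathbb R^2$. At $z\neq0$ its real derivative $F'(z)$ multiplies the radial vector $z$ by $q|z|^{q-1}$, and the tangential vector $iz$ by $|z|^{q-1}$. Since $q>1$, the map $F$ is $C^1$ on the whole plane, with $F'(0)=0$. Hence for every $z$, including $z=0$,
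$$F'(z)(iz)=iF(z),\qquad \det F'(z)=\tfrac p2|z|^{p-2}.$$
Put $v=F(u)\in C_c^1$. Since $A_j$ is real, the first relation gives
$$D_jv=F'(u)\,\partial_ju+A_j\,F'(u)(iu)=F'(u)\,D_ju .$$
So $Dv=F'(u)\,Du$ as real matrices, and
$$\det Dv=\tfrac p2|u|^{p-2}\det Du .$$
As $|v|^2=|u|^p$, identity (4) for this $v$ is exactly (3).

**Step 3: Hölder's inequality.** Let $b=\inf|B|$. We may assume $b>0$, so the continuous function $B$ has one sign. By (3), (2) and Hölder's inequality,
$$b\,\|u\|_p^p\le\Big|\int B|u|^p\Big|\le\frac p2\int|u|^{p-2}|Du|^2\le\frac p2\,\|u\|_p^{p-2}\,\|Du\|_p^2 .$$
Thus $\|Du\|_p^2\ge(2b/p)\,\|u\|_p^2$. Raising this to the power $p/2$ proves the theorem. $\qquad\blacksquare$

## 3. Comments on the proof

**Comparison with [KS].** That proof works with the field $V=\nabla\phi+A$, where $u=\rho e^{i\phi}$. This field is undefined at the zeros of $u$. The authors therefore regularise the modulus, the phase factor and $V$. They compute the curl of the regularised field using three algebraic identities (their Lemma 2.1), and remove the resulting error terms by dominated convergence (their Lemma 3.2).

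Step 2 replaces all of this. It uses only the $C^1$ function $F(u)$, so the zeros of $u$ produce no singularity and there are no error terms.

**Why the substitution gives the right constant.** One could insert $v=F(u)$ into the linear *inequality* $b\int|v|^2\le\int|Dv|^2$. This costs the squared operator norm $\|F'(u)\|^2=(p/2)^2|u|^{p-2}$ and gives only the constant $(2/p)^p$. Inserting it into the linear *identity* (4) costs the determinant $(p/2)|u|^{p-2}$, in which the radial stretching is counted once.

**Credit.** Identity (4) is classical. Step 3 is the same final estimate as in [KS]. For constant $B$ and functions with a globally smooth phase, (3) appears in polar form in the proof of [KS, Proposition 3.1]. The substitution $|u|^{p/2-1}u$ is standard in $L^p$ estimates. Modifying a Jacobian by a radial function of $u$ is familiar in Ginzburg–Landau theory; see [ABO].

**Variable fields.** For $p>2$, Theorem 1 cannot be strengthened to $\int|Du|^p\ge c\int B^{p/2}|u|^p$ with $c>0$ independent of the field, even when $B\ge1$. Take $A=(0,\,x_1+\arctan nx_1)$, and fix $u\in C_c^\infty$ equal to $1$ on $[-1,1]^2$. The left side stays bounded as $n\to\infty$. But $B\ge n/2$ for $|x_1|\le1/n$, so
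$$\int B^{p/2}|u|^p\ge\frac4n\Big(\frac n2\Big)^{p/2}\longrightarrow\infty .$$

## 4. The two complements

### Proof of Proposition 2

By a change of gauge, a dilation and, if necessary, complex conjugation, we may assume
$$B=\frac p2,\qquad A=\frac B2(-x_2,x_1).$$
The right side of (1) is then $1$. Suppose, for a contradiction, that $\lambda_p(A)=1$.

*The deficit.* Put $L=D_1-iD_2$, so that $|Lu|^2=|Du|^2+2\det Du$. Identity (3) becomes
$$\int|u|^{p-2}\big(|Du|^2-|u|^2-|Lu|^2\big)=0 .$$
Therefore
$$\int\big(|Du|^p-|u|^p\big)=\int R(u,Du),\tag{5}$$
where, for $z\in\mathbb C$ and $\xi\in\mathbb C^2$,
$$R(z,\xi)=\Big[|\xi|^p-|z|^p-\tfrac p2|z|^{p-2}\big(|\xi|^2-|z|^2\big)\Big]+\tfrac p2|z|^{p-2}|\xi_1-i\xi_2|^2 .$$
By strict convexity of $t\mapsto t^{p/2}$, the bracket is nonnegative and vanishes only when $|\xi|=|z|$. Thus $R\ge0$, and $R=0$ forces both $|\xi|=|z|$ and $\xi_1=i\xi_2$.

The function $R$ is continuous and homogeneous of degree $p$. By compactness of the set $\{|z|^p+|\xi|^p=1\}$, for each $\eta>0$ there is a constant $C_\eta$ such that
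$$\big||\xi|-|z|\big|^p+|\xi_1-i\xi_2|^p\le\eta\big(|z|^p+|\xi|^p\big)+C_\eta R(z,\xi).\tag{6}$$

*Localisation.* By (5) and the assumption $\lambda_p(A)=1$, there are $u_n\in C_c^\infty$ with
$$\int R(u_n,Du_n)<\frac1n\int\big(|u_n|^p+|Du_n|^p\big).$$
Tile the plane by translates of $Q=(0,1)^2$. The same strict inequality holds on at least one tile $Q+y_n$.

Since $A$ is linear, the magnetic translation $u\mapsto e^{iA(y)\cdot x}u(x+y)$ commutes with $D_1$ and $D_2$. Also, $R$ is unchanged when $z$ and $\xi$ are multiplied by the same unimodular number. After translating and normalising, we may therefore assume
$$\int_Q\big(|u_n|^p+|Du_n|^p\big)=1,\qquad\int_QR(u_n,Du_n)\to0 .$$
Since $\eta$ in (6) is arbitrary, it follows that
$$Lu_n\to0\quad\text{and}\quad|Du_n|-|u_n|\to0\qquad\text{in }L^p(Q).\tag{7}$$

*The limit.* The sequence $(u_n)$ is bounded in $W^{1,p}(Q)$. By Rellich's theorem we may pass to a subsequence converging in $L^p(Q)$ to some $u$. The normalisation and (7) give $\int_Q|u|^p=1/2$.

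Identity (4) can be written as
$$\|Dv\|_2^2=\|Lv\|_2^2+B\|v\|_2^2 .$$
Apply it to $v=\chi(u_n-u_m)$ with $\chi\in C_c^\infty(Q)$. The right side tends to $0$ as $n,m\to\infty$, so $u_n\to u$ in $H^1_{\rm loc}(Q)$. By (7),
$$Lu=0\quad\text{and}\quad|Du|=|u|\qquad\text{a.e. in }Q.$$

*The contradiction.* With $\zeta=x_1+ix_2$ we have
$$L=2\partial_\zeta+\tfrac B2\bar\zeta,\qquad D_1+iD_2=2\partial_{\bar\zeta}-\tfrac B2\zeta .$$
By Weyl's lemma, $Lu=0$ gives $u=e^{-B|\zeta|^2/4}\,\overline{f(\zeta)}$, where $f$ is holomorphic in $Q$ and $f\not\equiv0$. Hence
$$2|Du|^2=|Lu|^2+|(D_1+iD_2)u|^2=e^{-B|\zeta|^2/2}\,|2f'-B\bar\zeta f|^2 .$$
On a disc where $f\ne0$, put $g=2f'/f$. The equation $|Du|=|u|$ says that $|g-B\bar\zeta|^2=2$ on this disc. This is impossible, because $g$ is holomorphic and so
$$\partial_\zeta\partial_{\bar\zeta}\,|g-B\bar\zeta|^2=|g'|^2+B^2>0.\qquad\blacksquare$$

### Proof of Proposition 3

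We apply, to all translates of one circle, the holonomy argument that Suragan [S, Theorem 1.2] uses for Aharonov–Bohm potentials.

Assume $B\ne0$. Let $\gamma:[0,\ell]\to\mathbb R^2$ parametrise a circle of radius $|B|^{-1/2}$ by arc length, with $\gamma(0)=\gamma(\ell)=0$. Thus $\ell=2\pi|B|^{-1/2}$. Fix $x$ and put
$$\theta(s)=\int_0^sA(x+\gamma(t))\cdot\gamma'(t)\,dt .$$
By Stokes' theorem, $\theta(\ell)=\pm\pi$. For $u\in C_c^\infty$, the function $s\mapsto e^{i\theta(s)}u(x+\gamma(s))$ therefore runs from $u(x)$ to $-u(x)$. Its derivative is $e^{i\theta(s)}\gamma'(s)\cdot(Du)(x+\gamma(s))$, so
$$2|u(x)|\le\int_0^\ell|Du|(x+\gamma(s))\,ds .$$
Minkowski's integral inequality gives $2\|u\|_p\le\ell\,\|Du\|_p$. This is the claimed bound $\|Du\|_p\ge\pi^{-1}|B|^{1/2}\|u\|_p$. $\qquad\blacksquare$

For $B\neq0$, this bound is also better than (1) when $p>2\pi^2$.
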